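\documentclass[a4paper,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}

\def\bbF{\mathbb{F}}
\def\bbQ{\mathbb{Q}}
\def\bbZ{\mathbb{Z}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\MR{\mathcal{R}}
\def\MK{\mathcal{K}}
\def\RR{\mathrm{R}}
\DeclareMathOperator{\Exp}{Exp}
\newcommand{\qg}{U_{q,t}(\ddot{\mathfrak{gl}}_1)}
\newcommand{\bin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{A short computation of the $R$-matrix of the quantum toroidal algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Garbali and Negu\c{t} on the $R$-matrix of $\qg$ in the Fock representation. It covers the rationality of the normalized $R$-matrix, the location and simplicity of its poles, the normalizing scalar, and the explicit formulas in operator and matrix form. The formulas are read off from a single identity for the action of the $R$-matrix on a Cauchy kernel. Besides the defining properties of the universal $R$-matrix, we only use textbook facts about Macdonald polynomials. In particular, the shuffle algebra is not needed.
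\end{abstract}

\maketitle

\section{Introduction}

The ring $\Lambda$ of symmetric functions is a module for the quantum toroidal algebra $\qg$, known as the Fock space. The action depends on a spectral parameter. On the tensor product of two Fock spaces with parameters $u_1$ and $u_2$, the universal $R$-matrix becomes a power series:
\[
R(u)\in \mathrm{End}(\Lambda\otimes\Lambda)[[u^{-1}]],\qquad u=u_2/u_1
\]
It preserves the total degree, so it multiplies the vacuum $1\otimes 1$ by a scalar series $N(u)$. The normalized $R$-matrix is:
\[
\RR(u)=N(u)^{-1}R(u)
\]
Our purpose is to give a short proof of the following result of Garbali and Negu\c{t} \cite[Theorem 1]{GN}.

\begin{thm}\label{thm:main}
(cf. Corollary \ref{cor:poles}) The matrix elements of $\RR(u)$ are expansions of rational functions of $u$ with only simple poles. On the degree $n$ part of $\Lambda\otimes\Lambda$, the poles of $\RR(u)$ are exactly the points $u=q^jt^{-i}$ with $i,j\geq 1$ and $ij\leq n$.

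Furthermore, $N(u)$ is given by Proposition \ref{prop:N}, the operator $R(u)$ is expressed through bosons by Proposition \ref{prop:bosons}, and the matrix of $\RR(u)$ in the Heisenberg basis is given by Proposition \ref{prop:matrix}.
\end{thm}

The proof in \cite{GN} goes through the shuffle algebra. It relies on the shuffle realization of $\qg$ from \cite{Shuf}, a contour integral formula for the $R$-matrix from \cite{R-matrix}, exponential identities from \cite{Flags} in the commutative subalgebra of \cite{FHHSY}, and the free field form of all higher Macdonald operators from \cite{Sh}. We use none of these. Our argument has three steps.

First, we take the vacuum expectation of $R(u)$ in one tensor factor. Two coefficients of the intertwining relation show that it is diagonal in the Macdonald basis, and give the ratios of its eigenvalues. The idea of computing this block from intertwining relations is due to Feigin, Jimbo, Miwa and Mukhin \cite[Section 4]{FJMM}. They work inside the algebra, with the two sets of generators related by Miki's automorphism and the two corresponding descriptions of the Fock module. We work directly in $\Lambda$, where the first Macdonald operator is enough.

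Second, we recover $R(u)$ from this block. It is known that the Heisenberg subalgebra reduces the problem to one family of bosons, see \cite{MO,FHMZ,GdG}. We use this symmetry in the following form: $R(u)$ satisfies the same Heisenberg relations as the flip of the two factors. Dividing the kernel of one operator by the kernel of the other leads to the identity:
\begin{equation}\label{eq:kernel}
\RR(u)\cdot\Omega[XZ+YW]=\Omega[XW+YZ]\sum_\lambda \rho_\lambda(u)\,P_\lambda[sY-X]\,Q_\lambda[W-sZ]
\end{equation}
Here $s=(q/t)^{1/2}$, the operator acts on the alphabets $X$ and $Y$, $\Omega$ is the Macdonald Cauchy kernel, and $\rho_\lambda(u)$ is the product \eqref{eq:rho}. The poles and both explicit formulas are read off from \eqref{eq:kernel}.

Third, we find the scalar $N(u)$, which the intertwining relations on $\Lambda\otimes\Lambda$ cannot detect. We show that a first order difference equation for $N(u)$ follows from homogeneity: the coefficient of $u^{-n}$ in the $R$-matrix has degree $n$ in the generators $f_k$.

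The paper is organized as follows:
\begin{itemize}
\item In Section \ref{sec:sym}, we fix notation and state the facts about symmetric functions that we use
\item In Section \ref{sec:R}, we recall how $R(u)$ is defined and prove Theorem \ref{thm:main}
\end{itemize}

\section{Symmetric functions and vertex operators}\label{sec:sym}

Throughout, $q$ and $t$ are indeterminates, $s=(q/t)^{1/2}$ and $\bbF=\bbQ(q,t)(s)$.

\subsection{Partitions}
A partition $\mu$ has weight $|\mu|$, length $\ell(\mu)$, and $m_r(\mu)$ parts equal to $r$. The symbols $\mu+\nu$, $\mu-\nu$, $\mu\cap\nu$ and $\nu\subseteq\mu$ refer to multisets of parts, not to Young diagrams. We put:
\[
\bin{\mu}{\nu}=\prod_{r\geq1}\binom{m_r(\mu)}{m_r(\nu)},
\qquad
z_\mu=\prod_{r\geq 1}m_r(\mu)!\left(r\,\frac{1-q^r}{1-t^r}\right)^{m_r(\mu)}
\]
The binomial coefficient vanishes unless $\nu\subseteq\mu$, and in that case:
\begin{equation}\label{eq:zz}
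z_\mu=z_\nu\, z_{\mu-\nu}\bin{\mu}{\nu}
\end{equation}
To the box $\square=(i,j)$ in row $i\geq 1$ and column $j\geq 1$ we attach the monomial $\chi_\square=q^{j-1}t^{1-i}$. Different boxes have different monomials. For a partition $\lambda$, define the following product over its Young diagram:
\begin{equation}\label{eq:rho}
\rho_\lambda(u)=\prod_{\square\in\lambda}\frac{u-\chi_\square}{u-s^2\chi_\square}
=\prod_{(i,j)\in\lambda}\frac{u-q^{j-1}t^{1-i}}{u-q^jt^{-i}}
\end{equation}

\subsection{Symmetric functions}
Let $\Lambda=\bbF[p_1,p_2,\dots]$, with $\deg p_r=r$. We use plethystic notation. The letters $X,Y,Z,W$ denote alphabets. For an expression $A$, we obtain $p_r[A]$ by replacing each alphabet with its $r$-th power sum, and each of the variables $q,t,s,u,z,\dots$ with its $r$-th power. For example, $p_r[sY-X]=s^rp_r[Y]-p_r[X]$. For $H\in\Lambda$, we write $H[A]$ for the result of substituting $p_r\mapsto p_r[A]$ in $H$. Set:
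\[
\Exp[A]=\exp\left(\sum_{r\geq1}\frac{p_r[A]}{r}\right),
\qquad
\Omega[A]=\Exp\left[\frac{1-t}{1-q}\,A\right]
\]
Let $P_\lambda$ and $Q_\lambda=b_\lambda P_\lambda$ be the two dual bases of Macdonald polynomials, and define $g_{\lambda,\mu}\in\bbF$ by $P_\lambda=\sum_\mu g_{\lambda,\mu}\,p_\mu$. We need three facts from \cite[Chapter VI]{Mac}.

\begin{itemize}
\item[(M1)] The Cauchy identities (equations (2.6) and (4.13) there):
\[
\Omega[XY]=\sum_\mu\frac{p_\mu[X]\,p_\mu[Y]}{z_\mu}=\sum_\lambda P_\lambda[X]\,Q_\lambda[Y]
\]
\item[(M2)] The polynomial $P_\lambda(x_1,\dots,x_m)$ vanishes if $\ell(\lambda)>m$. Otherwise it is an eigenvector, with eigenvalue $\sum_{i=1}^m q^{\lambda_i}t^{m-i}$, of the first Macdonald operator (Sections 3 and 4 there):
\[
\mathcal{D}_mH=\sum_{i=1}^m\ \prod_{j\neq i}\frac{tx_i-x_j}{x_i-x_j}\ H(x_1,\dots,qx_i,\dots,x_m)
\]
\item[(M3)] If $\lambda$ is obtained by adding one box to $\mu$, then the coefficient of $P_\lambda$ in $p_1P_\mu$ is non-zero (the Pieri rule, equation (6.24) there).
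\end{itemize}

\subsection{The Fock space}
The Heisenberg operators on $\Lambda$ are:
\[
a_{-r}=p_r,\qquad a_r=r\,\frac{1-q^r}{1-t^r}\,\frac{\partial}{\partial p_r}\qquad(r\geq1)
\]
so the Heisenberg basis consists of the products $p_\mu$. When several alphabets are present, a superscript shows which one an operator acts on. The operators $a_r$ are derivations, and:
\begin{equation}\label{eq:coherent}
a_r^X\,\Omega[XA]=p_r[A]\,\Omega[XA]
\end{equation}
whenever $A$ does not involve $X$. We will also use the vertex operator $\eta(z)=\sum_{k\in\bbZ}\eta_kz^{-k}$ given by:
\begin{equation}\label{eq:eta}
\eta(z)H=\Exp\left[(1-t^{-1})zX\right]H\left[X+\frac{q-1}{z}\right]
\end{equation}
The next Lemma is classical (see \cite{GHT,Sh}), and we include its proof for completeness.

\begin{lem}\label{lem:eta}
We have $\eta_0P_\lambda=\varepsilon_\lambda P_\lambda$, with the pairwise distinct eigenvalues:
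\[
\varepsilon_\lambda=1+(q-1)(1-t^{-1})\sum_{\square\in\lambda}\chi_\square
\]
If $\lambda$ is obtained by adding the box $\square$ to $\mu$, then the coefficient of $P_\lambda$ in $\eta_{-1}P_\mu$ is $(1-t^{-1})\chi_\square$ times its coefficient in $p_1P_\mu$.
\end{lem}

\begin{proof}
For $X=x_1+\dots+x_m$, the series $\eta(z)H$ is the expansion at $z=0$ of the rational function:
\[
\prod_{i=1}^m\frac{1-x_iz/t}{1-x_iz}\cdot H\left[X+\frac{q-1}{z}\right]
\]
Multiply by $dz/z$ and apply the residue theorem. The other poles are at $z=\infty$ and $z=1/x_i$, and they give $\eta_0H=t^{-m}H+(t-1)t^{-m}\mathcal{D}_mH$. By (M2), for all $m\geq\ell(\lambda)$ the eigenvalue on $P_\lambda$ is $t^{-m}+(t-1)\sum_{i=1}^m q^{\lambda_i}t^{-i}=\varepsilon_\lambda$. The second claim follows from the first, because \eqref{eq:eta} implies $[\eta_0,p_1]=(q-1)\eta_{-1}$.
\end{proof}

\section{The quantum toroidal algebra and its $R$-matrix}\label{sec:R}

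Subsections \ref{sub:action} and \ref{sub:universal} only recall the definition of $R(u)$, in the conventions of \cite{GN}. The proof of Theorem \ref{thm:main} starts in Subsection \ref{sub:block}.

\subsection{The action}\label{sub:action}
The algebra $\qg$ of \cite{DI,Miki} is generated by an invertible central element $c$ and the coefficients of four series $e(z)=\sum_k e_kz^{-k}$, $f(z)=\sum_kf_kz^{-k}$ and $\psi^\pm(z)$. We will not need the relations between them. In the Fock module with spectral parameter $u$ (see \cite{FHHSY}), the element $c$ acts by $s$, and:
\begin{align*}
e(z)H&=u\Exp\left[(t^{-1}-1)\frac{zX}{s}\right]H\left[X+\frac{1-q}{sz}\right], &
\psi^+(z)H&=H\left[X+\frac{(1-q)(s^{-1}-s)}{z}\right],\\
f(z)H&=u^{-1}\eta(z)H, &
\psi^-(z)H&=\Exp\left[(1-t^{-1})(1-s^{-2})zX\right]H
\end{align*}
On a tensor product of two Fock modules, the coproduct of $\psi^\pm(z)$ and $f(z)$ reads:
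\begin{gather}
\Delta(\psi^+(z))=\psi^+(z)\otimes\psi^+(z/s),\qquad
\Delta(\psi^-(z))=\psi^-(z/s)\otimes\psi^-(z)\label{eq:cop psi}\\
\Delta(f(z))=1\otimes f(z)+f(z/s)\otimes\psi^-(z)\label{eq:cop f}
\end{gather}
From now on, the first tensor factor has alphabet $X$ and parameter $u_1$, the second has alphabet $Y$ and parameter $u_2$, and $u=u_2/u_1$. Rational functions of $u$ are expanded in $u^{-1}$.

\subsection{The universal $R$-matrix}\label{sub:universal}
The algebra $\qg$ is a Drinfeld double, and its universal $R$-matrix $\MR$ is the corresponding canonical tensor (see \cite{BS}, \cite[Subsection 2.2]{FJMM} or \cite[Section 3]{R-matrix}). By definition, $R=R(u)$ is the image of $\MR$ in the tensor product above. We use two properties, which are part of this construction.

\begin{itemize}
\item[(R1)] We have $R\,\Delta(g)=\Delta^{\mathrm{op}}(g)\,R$ for all $g\in\qg$.

\item[(R2)] We have $R(u)=\bar R(u)K$. Here $K$ is the Cartan factor, in which $d$ denotes the degree operator:
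\[
K=\exp\left(\sum_{r\geq1}\frac{(1-t^r)(s^{-r}-s^r)}{r(1-q^r)}\,a_r\otimes a_{-r}\right)s^{d\otimes1+1\otimes d}
\]
The factor $\bar R(u)$ is the image of a sum over dual bases:
\[
1\otimes1+\sum_{n\geq1}\sum_iE_{n,i}\otimes F_{n,i}
\]
Each $E_{n,i}$ is a linear combination of products $e_{k_1}\dots e_{k_n}$ with a fixed value of $k_1+\dots+k_n$, and $F_{n,i}$ is a linear combination of products $f_{k_1}\dots f_{k_n}$ with the opposite value.
\end{itemize}

The terms with a given $n$ make up the coefficient of $u^{-n}$ in $\bar R(u)$. This coefficient is well defined because only finitely many $i$ contribute to each matrix element.\footnote{For the standard dual bases, which consist of products ordered by slope (see \cite{BS,R-matrix}), this holds for degree reasons. Nothing else about the bases will be used.} Note that $K$ is an invertible substitution:
\begin{equation}\label{eq:K}
K\cdot H[X,Y]=H\left[sX+(1-s^2)Y,\ sY\right]
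\end{equation}
Applying (R1) to the logarithms of the series \eqref{eq:cop psi}, we obtain for all $r\geq1$:
\begin{align}
R\,(a_r^X+s^ra_r^Y)&=(s^ra_r^X+a_r^Y)\,R\label{eq:heis plus}\\
R\,p_r[X+sY]&=p_r[sX+Y]\,R\label{eq:heis minus}
\end{align}

\subsection{The vacuum block}\label{sub:block}
Let $\iota:\Lambda\to\Lambda\otimes\Lambda$ be the map $H\mapsto1\otimes H$, and let $\pi:\Lambda\otimes\Lambda\to\Lambda$ be the map which sets $X=0$. The vacuum block of the $R$-matrix is the operator $T=\pi R\,\iota$ on $\Lambda$.

\begin{prop}\label{prop:block}
(cf. \cite[Section 4]{FJMM}) For every partition $\lambda$ we have:
\[
TP_\lambda=s^{|\lambda|}N(u)\rho_\lambda(u)\,P_\lambda
\]
\end{prop}

\begin{proof}
By \eqref{eq:cop f}:
\begin{align*}
u_2\Delta(f(z))&=1\otimes\eta(z)+u\,\eta(z/s)\otimes\psi^-(z)\\
u_2\Delta^{\mathrm{op}}(f(z))&=u\,\eta(z)\otimes1+\psi^-(z)\otimes\eta(z/s)
\end{align*}
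Compose the first operator with $\iota$ and the second with $\pi$. Formula \eqref{eq:eta} gives:
\begin{align*}
u_2\Delta(f(z))\,\iota&=\iota\,\eta(z)+u\Exp\left[(1-t^{-1})z\left(\frac{X+sY}{s}-\frac{Y}{s^2}\right)\right]\iota\\
\pi\,u_2\Delta^{\mathrm{op}}(f(z))&=\eta(z/s)\,\pi+u\,\pi+(\text{negative powers of }z)
\end{align*}
We insert these into the relation $\pi R\,\Delta(f(z))\,\iota=\pi\,\Delta^{\mathrm{op}}(f(z))R\,\iota$ from (R1).

The coefficient of $z^0$ says that $T\eta_0=\eta_0T$. By Lemma \ref{lem:eta}, it follows that $TP_\lambda=T_\lambda P_\lambda$ for some scalar series $T_\lambda$. By definition, $T_\emptyset=N(u)$.

For the coefficient of $z^1$, note that $\pi R\,p_1[X+sY]\,\iota=p_1T$ by \eqref{eq:heis minus}, while $\pi R\,p_1[Y]\,\iota=Tp_1$. Hence:
\[
T\eta_{-1}+u(1-t^{-1})\left(s^{-1}p_1T-s^{-2}Tp_1\right)=s^{-1}\eta_{-1}T
\]
Let $\lambda$ be obtained by adding the box $\square$ to $\mu$. Apply the last relation to $P_\mu$ and take the coefficient of $P_\lambda$. By Lemma \ref{lem:eta}, each term is a multiple of $1-t^{-1}$ times the Pieri coefficient, which we may cancel by (M3). What remains is:
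\[
\chi_\square T_\lambda+u\left(s^{-1}T_\mu-s^{-2}T_\lambda\right)=s^{-1}\chi_\square T_\mu,
\qquad\text{that is}\qquad
T_\lambda=s\,\frac{u-\chi_\square}{u-s^2\chi_\square}\,T_\mu
\]
The Proposition follows by induction on $|\lambda|$.
\end{proof}

\subsection{The kernel of the $R$-matrix and its poles}
By (M1), an operator on $\Lambda\otimes\Lambda$ is determined by its \emph{kernel}, which is the result of applying it to $\Omega[XZ+YW]$ in the alphabets $X,Y$. For instance, the kernel of the flip of the two factors is $\Omega[XW+YZ]$.

\begin{prop}\label{prop:kernel}
The kernel of $\RR(u)$ is given by formula \eqref{eq:kernel}.
\end{prop}

\begin{proof}
Let $G=R\cdot\Omega[XZ+YW]$. By \eqref{eq:coherent}, relations \eqref{eq:heis plus} and \eqref{eq:heis minus} become:
\[
(s^ra_r^X+a_r^Y)\,G=p_r[Z+sW]\,G,
\qquad
(a_r^Z+s^ra_r^W)\,G=p_r[sX+Y]\,G
\]
Again by \eqref{eq:coherent}, the invertible series $G_0=\Omega[XW+YZ]$ satisfies the same equations. The operators on the left are derivations, so they annihilate $G/G_0$.

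Take the power sums of $X$, $Z$, $sY-X$ and $W-sZ$ as new coordinates. In these coordinates, the two derivations are non-zero multiples of $\partial/\partial p_r[X]$ and $\partial/\partial p_r[Z]$. Therefore $G/G_0$ only depends on $sY-X$ and $W-sZ$, and it suffices to compute it at $X=Z=0$. There $G_0=1$, while (M1) and Proposition \ref{prop:block} give:
\[
G\Big|_{X=Z=0}=T\cdot\Omega[YW]=N(u)\sum_\lambda\rho_\lambda(u)\,P_\lambda[sY]\,Q_\lambda[W]
\]
Replacing $sY$ by $sY-X$ and $W$ by $W-sZ$ yields \eqref{eq:kernel}.
\end{proof}

\begin{cor}\label{cor:poles}
On the degree $n$ part of $\Lambda\otimes\Lambda$, the operator $\RR(u)$ is a rational function of $u$. Its poles are simple, and they are exactly the points $u=q^jt^{-i}$ with $i,j\geq1$ and $ij\leq n$.
\end{cor}

\begin{proof}
By \eqref{eq:kernel}, each matrix element in degree $n$ is an $\bbF$-linear combination of the $\rho_\lambda(u)$ with $|\lambda|\leq n$. The denominator of $\rho_\lambda(u)$ has the distinct roots $q^jt^{-i}$ for $(i,j)\in\lambda$, and each such box satisfies $ij\leq|\lambda|$.

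Conversely, let $ij\leq n$, and let $\lambda=(n-(i-1)j,j,\dots,j)$ have $i$ rows. This partition of $n$ contains the box $(i,j)$ but not the box $(i+1,j+1)$. So $\rho_\lambda(u)$ has a pole at $q^jt^{-i}$. By Proposition \ref{prop:block}, $s^n\rho_\lambda(u)$ is a matrix element of $\RR(u)$ in degree $n$.
\end{proof}

\subsection{The normalizing scalar}
We say that an operator on $\Lambda$ has \emph{order $n$} if it is a linear combination of products of exactly $n$ modes:
\[
\eta_{k_1}\dots\eta_{k_n},\qquad k_1+\dots+k_n=0
\]
We also allow infinite sums of such linear combinations, provided that only finitely many summands contribute to each matrix element. To an operator $D$ of order $n$ we attach the power series:
\[
S_D(y)=\frac{(D\,\Gamma)[1]}{\Gamma[1]}\in\bbF[[y]],
\qquad\text{where}\qquad
\Gamma=\Exp\left[\frac{yX}{1-q}\right]
\]
Here $H[1]$ is the value of $H$ at $X=1$, that is, in a single variable $x_1=1$.

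\begin{lem}\label{lem:order}
If $D$ has order $n$, then $S_D(y)$ is a polynomial of degree at most $n$, and $S_D(1)=t^{-n}S_D(0)$.
\end{lem}

\begin{proof}
The Lemma amounts to a family of linear equations, each involving finitely many coefficients of $S_D(y)$, hence finitely many matrix elements of $D$. So we may assume that $D=\eta_{k_1}\dots\eta_{k_n}$.

The substitution $X\mapsto X+(q-1)/z$ multiplies $\Gamma$ by $1-y/z$. Applying \eqref{eq:eta} $n$ times and then setting $X=1$, we find:
\begin{equation}\label{eq:correlator}
\frac{\big(\eta(z_1)\dots\eta(z_n)\,\Gamma\big)[1]}{\Gamma[1]}
=\Xi\cdot\prod_{i=1}^n\left(1-\frac{y}{z_i}\right)\frac{1-z_i/t}{1-z_i},
\qquad
\Xi=\Exp\left[(q-1)(1-t^{-1})\sum_{i<j}\frac{z_j}{z_i}\right]
\end{equation}
This is an identity in the ring $\bbF[[z_1,z_2/z_1,\dots,z_n/z_{n-1}]][z_1^{-1},\dots,z_n^{-1},y]$. The series $S_D(y)$ is the coefficient of $z_1^{-k_1}\dots z_n^{-k_n}$ in \eqref{eq:correlator}, so it is a polynomial of degree at most $n$.

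Since $k_1+\dots+k_n=0$, only the part of \eqref{eq:correlator} of total degree $0$ in $z_1,\dots,z_n$ matters. The factor $\Xi$ is homogeneous of degree $0$. At $y=0$, the product over $i$ is a power series with constant term $1$, so this part is $\Xi$. At $y=1$, the product over $i$ collapses to $\prod_i(t^{-1}-z_i^{-1})$, so this part is $t^{-n}\Xi$.
\end{proof}

\begin{prop}\label{prop:N}
The vacuum-vacuum matrix element of $R(u)$ is:
\[
N(u)=\exp\left(\sum_{r\geq1}\frac{1-q^rt^{-r}}{(1-q^r)(1-t^{-r})}\,\frac{u^{-r}}{r}\right)
\]
\end{prop}

\begin{proof}
Write $\pi\bar R(u)\iota=\sum_{n\geq0}D_nu^{-n}$. By (R2), $D_0=1$ and $D_n$ has order $n$: indeed, $E_{n,i}$ can have a non-zero vacuum expectation only if its modes add up to $0$. By \eqref{eq:K} we have $K\iota=\iota\,s^d$, so Proposition \ref{prop:block} says that $\sum_n D_nu^{-n}$ acts on $P_\lambda$ by $N(u)\rho_\lambda(u)$.

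Define polynomials $\phi_n(v)=\sum_k\phi_{n,k}v^k\in\bbF[v]$ by:
\begin{equation}\label{eq:phi}
\sum_{n\geq0}\phi_n(v)u^{-n}=N(u)\Exp\left[\frac{(s^2-1)(1-v)}{(1-q)u}\right]
\end{equation}
At $v=q^m$ the right-hand side is $N(u)\rho_{(m)}(u)$, so $D_n$ acts on $P_{(m)}$ by $\phi_n(q^m)$. By (M2), $P_\lambda[1]=0$ for all other partitions $\lambda$ of $m$. Thus $(D_nH)[1]=\phi_n(q^m)H[1]$ for every homogeneous $H$ of degree $m$. We apply this to the coefficient of $y^m$ in $\Gamma$, and sum over $m$:
\[
(D_n\Gamma)[1]=\sum_k\phi_{n,k}\Exp\left[\frac{q^ky}{1-q}\right],
\qquad\text{hence}\qquad
S_{D_n}(y)=\sum_k\phi_{n,k}\prod_{j=0}^{k-1}(1-q^jy)
\]
In particular, $S_{D_n}(1)=\phi_n(0)$ and $S_{D_n}(0)=\phi_n(1)$. Lemma \ref{lem:order} now gives $\phi_n(0)=t^{-n}\phi_n(1)$ for all $n$, which by \eqref{eq:phi} means:
\begin{equation}\label{eq:difference}
N(u)\Exp\left[\frac{s^2-1}{(1-q)u}\right]=N(tu)
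\end{equation}
Since $N(u)$ has constant term $1$, we may take logarithms. Comparing the coefficients of $u^{-r}$ proves the Proposition.
\end{proof}

\begin{rmk}
Moving the modes of a vertex operator past plethystic exponentials and translations, as in Lemma \ref{lem:order}, is a device familiar from \cite{GHT}. The shape of equation \eqref{eq:difference} was suggested by the row-by-row construction of the Fock module in \cite{FFJMM}.
\end{rmk}

\subsection{The bosonic form of the $R$-matrix}
For $r\geq1$ and a partition $\mu$, consider the operators:
\[
c_{\pm r}=1\otimes a_{\pm r}-s^{-r}a_{\pm r}\otimes1,
\qquad
c_{\pm\mu}=c_{\pm\mu_1}\dots c_{\pm\mu_{\ell(\mu)}}
\]

\begin{prop}\label{prop:bosons}
We have $R(u)=\bar R(u)K$, with $\bar R(u)=\sum_{\mu,\nu}M_{\mu,\nu}\,c_{-\mu}c_\nu$ and:
\[
M_{\mu,\nu}=N(u)\sum_\lambda b_\lambda\,\rho_\lambda(u)\sum_{\alpha\subseteq\mu\cap\nu}\frac{(-1)^{\ell(\alpha)}}{z_\alpha}\,g_{\lambda,\mu-\alpha}\,g_{\lambda,\nu-\alpha}
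\]
\end{prop}

\begin{proof}
Since $M_{\mu,\nu}=0$ unless $|\mu|=|\nu|$, the sum $M=\sum M_{\mu,\nu}c_{-\mu}c_\nu$ is finite on every vector. It suffices to show that $MK$ and $R(u)$ have the same kernel. By \eqref{eq:K}, the kernel of $K$ is $\Omega[L]$, where:
\[
L=sXZ+(1-s^2)YZ+sYW
\]
Put $A=Y-X/s$ and $B=sW-s^2Z$. Then $c_{-r}$ is multiplication by $p_r[A]$, and \eqref{eq:coherent} gives $c_r\,\Omega[L]=p_r[B]\,\Omega[L]$. So the kernel of $MK$ is:
\[
\Omega[L]\sum_{\mu,\nu}M_{\mu,\nu}\,p_\mu[A]\,p_\nu[B]
=N(u)\,\Omega[L]\,\Omega[-AB]\sum_\lambda\rho_\lambda(u)\,P_\lambda[A]\,Q_\lambda[B]
\]
where we used $\Omega[-AB]=\sum_\alpha(-1)^{\ell(\alpha)}p_\alpha[A]p_\alpha[B]/z_\alpha$. Finally, $L-AB=XW+YZ$, and $P_\lambda[A]Q_\lambda[B]=P_\lambda[sY-X]Q_\lambda[W-sZ]$ by homogeneity. We have obtained $N(u)$ times the right-hand side of \eqref{eq:kernel}.
\end{proof}

\subsection{The matrix elements of $\RR(u)$}
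Let $\RR_{\alpha,\beta}^{\gamma,\delta}(u)$ be the coefficient of $p_\alpha\otimes p_\beta$ in $\RR(u)(p_\gamma\otimes p_\delta)$.

\begin{prop}\label{prop:matrix}
For all partitions $\alpha,\beta,\gamma,\delta$ we have:
\[
\RR_{\alpha,\beta}^{\gamma,\delta}(u)=\sum_\lambda b_\lambda\,\rho_\lambda(u)\sum_{\sigma\subseteq(\alpha+\beta)\cap(\gamma+\delta)}
g_{\lambda,\alpha+\beta-\sigma}\;g_{\lambda,\gamma+\delta-\sigma}\;C_{\alpha,\beta}^{\gamma,\delta}(\sigma)
\]
where:
\begin{equation}\label{eq:C}
C_{\alpha,\beta}^{\gamma,\delta}(\sigma)=(-1)^{\ell(\alpha+\gamma+\sigma)}\,s^{|\beta|+|\gamma|}\,z_{\gamma+\delta-\sigma}
\sum_{\kappa\subseteq\beta\cap\sigma}s^{-2|\kappa|}\bin{\gamma}{\kappa}\bin{\delta}{\sigma-\kappa}\bin{\alpha+\beta-\sigma}{\beta-\kappa}
\end{equation}
\end{prop}

\begin{proof}
By (M1), $\RR_{\alpha,\beta}^{\gamma,\delta}(u)$ is $z_\gamma z_\delta$ times the coefficient of $p_\alpha[X]p_\beta[Y]p_\gamma[Z]p_\delta[W]$ in \eqref{eq:kernel}. The right-hand side of \eqref{eq:kernel} equals:
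\[
\sum_{\kappa,\tau}\frac{p_\kappa[Y]p_\kappa[Z]\,p_\tau[X]p_\tau[W]}{z_\kappa z_\tau}
\sum_{\lambda,\mu,\nu}b_\lambda\,\rho_\lambda(u)\,g_{\lambda,\mu}\,g_{\lambda,\nu}\;p_\mu[sY-X]\,p_\nu[W-sZ]
\]
Put $\sigma=\kappa+\tau$. The terms which contribute have $\kappa\subseteq\beta\cap\gamma$, $\tau\subseteq\alpha\cap\delta$, $\mu=\alpha+\beta-\sigma$ and $\nu=\gamma+\delta-\sigma$. For such a term, the binomial theorem shows that the coefficient of $p_{\alpha-\tau}[X]p_{\beta-\kappa}[Y]p_{\gamma-\kappa}[Z]p_{\delta-\tau}[W]$ in $p_\mu[sY-X]\,p_\nu[W-sZ]$ is:
\[
(-1)^{\ell(\alpha+\gamma+\sigma)}\,s^{|\beta|+|\gamma|-2|\kappa|}\bin{\mu}{\beta-\kappa}\bin{\nu}{\gamma-\kappa}
\]
Moreover, three applications of \eqref{eq:zz} give:
\[
\frac{z_\gamma z_\delta}{z_\kappa z_\tau}\bin{\nu}{\gamma-\kappa}
=\bin{\gamma}{\kappa}\bin{\delta}{\tau}z_{\gamma-\kappa}\,z_{\delta-\tau}\bin{\nu}{\gamma-\kappa}
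=\bin{\gamma}{\kappa}\bin{\delta}{\tau}z_\nu
\]
Together these produce the summand of \eqref{eq:C} indexed by $\kappa$. The ranges of summation agree, because the three binomial coefficients in \eqref{eq:C} are non-zero exactly when $\kappa\subseteq\gamma$, $\tau\subseteq\delta$ and $\tau\subseteq\alpha$, respectively.
\end{proof}

Corollary \ref{cor:poles} and Propositions \ref{prop:N}, \ref{prop:bosons} and \ref{prop:matrix} together prove Theorem \ref{thm:main}.

\begin{rmk}
Propositions \ref{prop:bosons} and \ref{prop:matrix} are Propositions 3 and 4 of \cite{GN}, where $N(u)\rho_\lambda(u)$ is denoted by $f_\lambda(u)$. In the arXiv version of their Proposition 4, the product over boxes is printed in a form equal to $(q/t)^{|\lambda|}\rho_\lambda(u)$. The extra power of $q/t$ is a misprint. For example, our formula gives:
\[
\RR_{\emptyset,(1)}^{\emptyset,(1)}(u)=s\,\frac{u-1}{u-s^2}
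\]
Its value at $u=\infty$ is $s$, as required by $\RR(\infty)=K$ and \eqref{eq:K}, whereas the extra factor would give $s^3$.
\end{rmk}

\end{document}
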